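\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\newcommand{\CC}{\mathrm{CC}^{\mathrm{fl}}}
\newcommand{\C}{\mathbb C}
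\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\bg}{\mathbf g}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\ba}{\bar{\mathsf a}}
\newcommand{\bb}{\bar{\mathsf b}}

\title[Quivers with loops and generalized cluster algebras]{Quivers with loops and generalized cluster algebras: flagged Caldero--Chapoton functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every cluster variable of a Chekhov--Shapiro generalized cluster algebra with skew-symmetric exchange matrix is the Caldero--Chapoton function of an indecomposable $\tau$-rigid decorated module over a quiver with nilpotent loops and potential. The quiver is arbitrary, and so are the degrees and coefficients of the exchange polynomials. Such a description was known for unpunctured orbifolds and, under a hypothesis on the potential, in degrees at most two. The main tool is an extension of Labardini-Fragoso and Mou's mutation of locally free representations.

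Our function counts submodules together with flags that are stable under the derivatives of the potential with respect to the loops. An example of rank three shows that counting all submodules, or all locally free ones, can give the wrong answer.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Chekhov and Shapiro \cite{CS} were led by the Teichm\"uller theory of orbifolds to replace the binomial exchange relations of a cluster algebra by polynomials of higher degree. The resulting \emph{generalized cluster algebras} have since appeared in Poisson--Lie theory \cite{GSV} and in the study of quantum affine algebras at roots of unity \cite{Gl}. Orbifolds require only degrees one and two, whereas the degrees in \cite{GSV} are unbounded.

For ordinary skew-symmetric cluster algebras, Derksen, Weyman and Zelevinsky \cite{DWZ1,DWZ2} extended the formula of Caldero and Chapoton \cite{CC} to all quivers by mutating representations of quivers with potential. In the language of \cite{AIR}, their theory does two things.
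\begin{itemize}
\item[(A)] It models cluster variables by indecomposable $\tau$-rigid pairs, and clusters by support $\tau$-tilting pairs.
\item[(B)] It computes the Laurent expansion of a cluster variable from the submodules of its module.
\end{itemize}
It is natural to ask for the same in the generalized setting, with an exchange polynomial of degree $d$ represented by a loop $\ep$ such that $\ep^d=0$. Labardini-Fragoso and Velasco \cite{LV} treated polygons with one orbifold point. Labardini-Fragoso and Mou treated unpunctured orbifolds, with the polynomial $1+y+y^2$ in \cite{LM1} and $1+y^2$ in \cite{LM2}. See also \cite{PS} for quotients of surfaces. Lin \cite{Lin} developed mutations for general quivers with nilpotent loops, and interpreted $\bg$-vectors and $F$-polynomials under two assumptions: all degrees are at most two, and there is a non-degenerate potential with a local freeness property.

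In this paper we establish (A) and (B) for all skew-symmetric exchange matrices and all exchange polynomials. We now describe the results.

\subsection{Algebras from quivers with loops}
The initial data are a skew-symmetric integer matrix $B=(b_{ij})$ of size $n$ and polynomials
\[
Z_i(y)=\sum_{s=0}^{d_i}z_{i,s}y^s=\prod_{j=1}^{d_i}(1+u_{i,j}y),\qquad z_{i,0}=z_{i,d_i}=1 .
\]
They determine clusters $(x_{1;t},\dots,x_{n;t})$ indexed by the vertices $t$ of the $n$-regular tree. Let $Q$ be the quiver with $[b_{ij}]_+=\max(b_{ij},0)$ arrows $j\to i$. At each vertex we adjoin a loop $\ep_i$ with $\ep_i^{d_i}=0$. A potential $W$, which may involve the loops, defines an algebra $\cP$ whose relations are the cyclic derivatives of $W$ with respect to the arrows of $Q$. The remaining derivatives
\[
\eta_i=\partial_{\ep_i}W
\]
are not set to zero. We take $W$ \emph{generic} in the sense of Definition~\ref{def:generic}; algebraically independent coefficients suffice.

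\subsection{Relation with $\tau$-tilting theory}
A module $M$ is \emph{locally free} if each $M_i=e_iM$ is free over $H_i=\C[\ep_i]/(\ep_i^{d_i})$. If $\cP$ is infinite-dimensional, terms from $\tau$-tilting theory refer to its quotients by all sufficiently long paths.

\begin{theorem}[Theorem~\ref{thm:main} and Corollary~\ref{cor:bij}]\label{thm:A}
To each cluster variable $x_{\ell;t}$ there corresponds an indecomposable locally free $\tau$-rigid pair $\cM_{\ell;t}$, and $\bigoplus_\ell\cM_{\ell;t}$ is support $\tau$-tilting. If $\cP$ is finite-dimensional, this identifies the clusters with principal coefficients with the support $\tau$-tilting pairs reachable from $(0,\cP)$.
\end{theorem}

\subsection{Flagged Caldero--Chapoton functions}
A \emph{flagged submodule} of $M$ is a submodule $N$ together with chains of subspaces
\begin{equation}\label{eq:flag}
0=N_i^0\subseteq N_i^1\subseteq\dots\subseteq N_i^{d_i}=N_i,\qquad
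\ep_iN_i^j\subseteq N_i^{j-1},\qquad \eta_iN_i^j\subseteq N_i^j .
\end{equation}
Those with $\dim N_i^j/N_i^{j-1}=e_{i,j}$ form a projective variety $\Fl_{\mathbf e}(M)$. With $\chi$ the Euler characteristic, put
\begin{equation}\label{eq:F}
\widetilde F(M)=\sum_{\mathbf e}\chi(\Fl_{\mathbf e}(M))\prod_{i,j}y_{i,j}^{e_{i,j}} .
\end{equation}
This polynomial is symmetric in $y_{i,1},\dots,y_{i,d_i}$ for each $i$. The substitution $y_{i,j}=u_{i,j}y_i$ therefore turns it into a polynomial $F(M)$ in the $y_i$ and the $z_{i,s}$.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:B}
Let $\cM=\cM_{\ell;t}$, with underlying module $M$ and $\bg$-vector $\bg(\cM)$, and let $\hat y_i=\prod_jx_j^{b_{ji}}$. Then
\[
x_{\ell;t}=\CC(\cM)\coloneqq x^{\bg(\cM)}F(M)(\hat y_1,\dots,\hat y_n).
\]
\end{theorem}

If no loop occurs in $W$, for instance if $Q$ is acyclic, the formula weights a submodule by one factor $z_{i,s}$ for each Jordan block of $\ep_i$ of size $s$ (Lemma~\ref{lem:weight}). When all $z_{i,s}$ equal $1$, it then counts all submodules, as in \cite{LV,LM1}. When the middle coefficients vanish, it counts locally free submodules, as in \cite{GLS,LM2}. Both rules fail for general $W$, as we show in Section~\ref{sec:example}.

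\subsection{Relation to earlier work}
The plan of the proof is that of \cite{LM2}. One performs the mutation of \cite{DWZ1} over the ring $H_k$, and uses the vanishing of the $E$-invariant to keep the modules locally free. Two features of gentle algebras are lost here. The map $\gamma$ of \cite[\S4]{LM2} need not have free image, which we handle with an injective hull. More seriously, locally free submodules no longer satisfy the recurrence of $F$-polynomials. The flags \eqref{eq:flag} and their recurrence (Proposition~\ref{prop:F}) are the main new ingredient.

For mutations of potentials with nilpotent loops see \cite{Lin}. The rule \eqref{eq:premut} has antecedents in gauge theory \cite{KS} and for species \cite{LZ}. We prove what we need about it.

Ramos--Whiting \cite{RW} and Akagi--Nakanishi \cite{AN} realize a generalized cluster algebra as a subquotient of an ordinary one of rank $\sum d_i$. Combined with \cite{DWZ2}, this writes $x_{\ell;t}$ as a specialized product of $d_\ell$ cluster characters of a larger quiver, but it does not give (A). Their composite mutations suggest splitting one mutation into $d_k$ steps, as we do for flags. For ordinary skew-symmetrizable cluster algebras, Fei \cite{Fei} obtains characters from monodromy traces over $\C(\!(t)\!)$. Our theorem extends to some skew-symmetrizable matrices (Remark~\ref{rem:skew}), but we do not treat all of them.

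\subsection{Organization of the paper}
Section~\ref{sec:prelim} recalls generalized cluster algebras. Potentials are mutated in Section~\ref{sec:alg} and representations in Section~\ref{sec:mut}. Section~\ref{sec:rec} proves the recurrences, and Section~\ref{sec:E} studies the $E$-invariant. The main results follow in Section~\ref{sec:app}, and Section~\ref{sec:example} contains the example.

\section{Preliminaries on generalized cluster algebras}\label{sec:prelim}

\subsection{Definition}
We follow the conventions of \cite{Nak,AN}. Fix positive integers $d_1,\dots,d_n$, and treat the $z_{i,s}$ with $0<s<d_i$ as indeterminates. A \emph{seed} $(x,B,Z)$ consists of a free generating set $x$ of a rational function field over $\mathbb Q(z)$, a skew-symmetric integer matrix $B$, and polynomials $Z_i$ as above. Its \emph{mutation} at $k$ changes $x_k$, $Z_k$ and $B$ to
\begin{gather*}
x_k'=x_k^{-1}Z_k(\hat y_k)\prod_jx_j^{d_k[-b_{jk}]_+},\qquad Z_k'(y)=y^{d_k}Z_k(y^{-1}),\\
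b'_{ij}=\begin{cases}-b_{ij}&\text{if }k\in\{i,j\},\\
b_{ij}+d_k\bigl([b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+\bigr)&\text{otherwise.}\end{cases}
\end{gather*}
An initial seed at the root $t_0$ of the $n$-regular tree $\mathbb T_n$ determines a seed at every vertex $t$. The elements $x_{\ell;t}$ of these seeds are the \emph{cluster variables}.

Frozen variables correspond to indices at which one never mutates. For \emph{principal coefficients} we add frozen indices $n+1,\dots,2n$ of degree one, with $b_{n+i,j}=\delta_{ij}$. We denote the resulting cluster variables by $x^\bullet_{\ell;t}$.

\subsection{Recurrences}
Adjoin the elements $u_{i,j}$, and note that $\prod_ju_{i,j}=1$. After mutation at $k$ we may take $u'_{k,j}=u_{k,d_k+1-j}^{-1}$. For $i\ne k$ one computes $\hat y_i'=\hat y_i\hat y_k^{d_k[b_{ki}]_+}Z_k(\hat y_k)^{-b_{ki}}$. Hence the elements $y_{i,j}=u_{i,j}\hat y_i$ and $y'_{i,j}=u'_{i,j}\hat y'_i$ satisfy
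\begin{equation}\label{eq:ymut}
y'_{k,j}=y_{k,d_k+1-j}^{-1},\qquad
y'_{i,l}=y_{i,l}\prod_{j=1}^{d_k}y_{k,j}^{[b_{ki}]_+}(1+y_{k,j})^{-b_{ki}}\quad(i\ne k).
\end{equation}

\begin{lemma}\label{lem:criterion}
Let $\bg,\bar\bg\in\mathbb Z^n$ and $h,\bar h\in\mathbb Z$, and let $G,\bar G$ be polynomials. Suppose that
\begin{gather}
g_k=h-\bar h=-\bar g_k,\qquad
\bar g_j=g_j+d_k[-b_{jk}]_+h-d_k[b_{jk}]_+\bar h\quad(j\ne k),\label{eq:grec}\\
G(y)\prod_j(1+y_{k,j})^{h}=\bar G(y')\prod_j(1+y'_{k,j})^{\bar h}.\label{eq:Frec}
\end{gather}
Then $x^{\bg}G(y)=(x')^{\bar\bg}\bar G(y')$.
\end{lemma}

\begin{proof}
By \eqref{eq:Frec}, $\bar G(y')=\hat y_k^{d_k\bar h}Z_k(\hat y_k)^{g_k}G(y)$. On multiplying by $(x')^{\bar\bg}$, the powers of $Z_k(\hat y_k)$ cancel. The exponent of $x_k$ is $g_k$, and that of $x_j$ is $\bar g_j-d_k[-b_{jk}]_+g_k+d_kb_{jk}\bar h=g_j$.
\end{proof}

\section{Quivers with loops, potentials, and associated algebras}\label{sec:alg}

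\subsection{The algebras}
Let $Q$ be a finite quiver on $\{1,\dots,n\}$ without loops, possibly with $2$-cycles. Adjoin a loop $\ep_i$ at each vertex; these loops are never called arrows. Paths are composed from right to left. A \emph{word} is a path with no subpath $\ep_i^{d_i}$, and its \emph{length} is the number of arrows in it. Let $\cT(Q)$ be the algebra of possibly infinite $\C$-linear combinations of words, in which $\ep_i^{d_i}=0$. It is complete for the length filtration.

A \emph{potential} $W$ is a combination of closed words of length at least two, taken modulo the closed span of the commutators. We may rotate each of its words so that the rightmost letter is an arrow. For an arrow or loop $c$, the derivative $\partial_cW$ is then obtained by replacing each word $w$ by $\sum_{w=w'cw''}w''w'$. Put
\[
\cP(Q,W)=\cT(Q)\big/\overline{(\partial_aW\mid a\text{ an arrow})},\qquad \eta_i=\partial_{\ep_i}W .
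\]
The identity $\sum_c[c,\partial_cW]=0$, with $c$ running over arrows and loops, shows that $\eta_i$ commutes with $\ep_i$ in $\cP(Q,W)$. All modules are finite-dimensional and are annihilated by sufficiently long words.

A \emph{trace} at $i$ is an element
\[
\Tr_i(r)=\sum_{p+q=d_i-1}\ep_i^p\,r\,\ep_i^q,\qquad r\in e_i\cT(Q)e_i .
\]
We call an isomorphism between two algebras $\cP(Q,W)$ \emph{admissible} if it is continuous, preserves all $e_i$ and $\ep_i$, and preserves each $\eta_i$ up to a trace. A \emph{substitution} is a continuous automorphism of $\cT(Q)$ fixing all $e_i$ and $\ep_i$.

\begin{lemma}\label{lem:subst}
A substitution $\varphi$ induces an admissible isomorphism $\cP(Q,W)\to\cP(Q,\varphi W)$.
\end{lemma}

\begin{proof}
First compute without imposing $\ep_j^{d_j}=0$. By the chain rule, $\partial_c(\varphi W)$ has a term $w''\varphi(\partial_aW)w'$ for each arrow $a$ and each occurrence $w'cw''$ of $c$ in $\varphi(a)$. If $c$ is a loop, it has the further term $\varphi(\partial_cW)$. Imposing nilpotency discards from $\varphi W$ the rotations of closed paths $\ep_j^{d_j}r$. The $c$-derivative of such a path vanishes in $\cT(Q)$ unless $c=\ep_j$, when it equals $\Tr_j(r)$.

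Thus the relations of $\varphi W$ lie in the image of the ideal of relations of $W$. The opposite inclusion follows by using $\varphi^{-1}$. The case $c=\ep_i$ gives admissibility.
\end{proof}

\subsection{Premutation}\label{sub:premut}
Assume that $Q$ has no $2$-cycles, and let $B(Q)$ have entries $b_{ij}=\#\{j\to i\}-\#\{i\to j\}$. Fix a vertex $k$, and write $d=d_k$, $\ep=\ep_k$, $H=H_k$.

Let $a$ run over the arrows ending at $k$, and $b$ over those starting at $k$. Form $\widetilde Q$ by replacing these with reversed arrows $a^*,b^*$, and by adding an arrow $[b\ep^la]$ parallel to the path $b\ep^la$ for each $0\le l<d$. Bracketing all passages through $k$ identifies a potential $R$ on $Q$ with a potential $[R]$ on $\widetilde Q\setminus\{k\}$. Define
\begin{equation}\label{eq:premut}
\widetilde W=[W]-\sum_{a,b,l}[b\ep^la]\,a^*\ep^{d-1-l}b^* .
\end{equation}

We use matrix notation. Let $\sfa=(a)$ and $\ba=(b^*)$ be rows, and let $\sfb=(b)$ and $\bb=(a^*)$ be columns. For $0\le l<d$ put
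\[
c_l=\bigl(\partial_{[b\ep^la]}[W]\bigr)_{a,b},\qquad \bar c_l=\bigl([b\ep^{d-1-l}a]\bigr)_{b,a}.
\]
Their entries have no terms of length zero. The derivatives of $W$ by the arrows at $k$ are the entries of
\begin{equation}\label{eq:rel}
\textstyle\sum_l\ep^l\sfa c_l,\qquad \sum_lc_l\sfb\ep^l ,
\end{equation}
with brackets removed. Up to sign, the derivatives of $\widetilde W$ by the new arrows are the entries of
\begin{equation}\label{eq:relbar}
\textstyle\sum_l\ep^l\ba\bar c_l,\qquad \sum_l\bar c_l\bb\ep^l,\qquad c_l-\bb\ep^{d-1-l}\ba .
\end{equation}
For an arrow or loop $c$ of $Q$ away from $k$ we have $\partial_c\widetilde W=[\partial_cW]$. Finally, the derivatives of $W$ and $\widetilde W$ by $\ep$ are
\begin{equation}\label{eq:eta}
\eta=\sum_{p+q\le d-2}\ep^p\sfa\,c_{p+q+1}\sfb\ep^q,\qquad
\bar\eta=-\sum_{p+q\le d-2}\ep^p\ba\,\bar c_{p+q+1}\bb\ep^q .
\end{equation}

\subsection{Generic potentials}
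Write $R\equiv_WR'$ if $R-R'$ lies in the closed span of the commutators and the relations of $\cP(Q,W)$ multiplied by words. A derivation of the field $\C$ over $\mathbb Q$ acts on $\cT(Q)$ through the coefficients of the words.

\begin{definition}\label{def:generic}
A potential $W$ is \emph{generic} if for every potential $R$ there is a derivation $\delta$ of $\C$ with $\delta W\equiv_WR$.
\end{definition}

Generic potentials exist. Indeed, give the countably many rotation classes of closed words algebraically independent coefficients. A derivation of $\C$ may take arbitrary values on them.

\begin{proposition}\label{prop:QP}
Let $Q$ have no $2$-cycles and let $W$ be generic. There are a quiver $Q'$ without $2$-cycles, a generic potential $W'$ on it, and an admissible isomorphism $\cP(\widetilde Q,\widetilde W)\cong\cP(Q',W')$. The matrix $B(Q')$ is the mutation of $B(Q)$ at $k$.
\end{proposition}

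\begin{proof}
\emph{Step 1: $\widetilde W$ is generic.} Take a potential on $\widetilde Q$. By the last relation in \eqref{eq:relbar}, each passage through $k$ may be replaced by an entry of some $c_l$. This at most halves lengths, so the potential is congruent to some $[R]$. Choose $\delta$ with $\delta W\equiv_WR$. Since $\delta\widetilde W=[\delta W]$, it suffices to prove $[r\,\partial_cW]\equiv_{\widetilde W}0$ for each arrow $c$ of $Q$ and each word $r$ parallel to it.

This is clear if $c$ is away from $k$. If $c$ starts at $k$, then $[r\,\partial_cW]$ is a multiple of an entry of one of the matrices
\[
\Bigl[\sfb\ep^{d-1-m}\sum_l\ep^l\sfa c_l\Bigr]=\sum_{l\le m}\bar c_{m-l}c_l,\qquad 0\le m<d .
\]
Modulo \eqref{eq:relbar} this matrix is $\bigl(\sum_p\bar c_p\bb\ep^p\bigr)\ep^{d-1-m}\ba=0$. Arrows ending at $k$ are treated symmetrically.

\emph{Step 2: the quadratic part has full rank.} Fix $i\ne j$. For a potential $R$ on $\widetilde Q$, let $C(R)$ be the matrix of coefficients of the cycles $pq$, where $p\colon j\to i$ and $q\colon i\to j$ are arrows. Suppose that $C=C(\widetilde W)$ does not have full rank. Choose nonzero vectors with $\lambda^{\mathsf T}C=0$ and $C\mu=0$, and put $\omega(R)=\lambda^{\mathsf T}C(R)\mu$.

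The Leibniz rule gives $\omega(\delta\widetilde W)=0$ for every $\delta$. Each matrix $C(r\,\partial_c\widetilde W)$ is a left or right multiple of $C$, so $\omega(r\,\partial_c\widetilde W)=0$. By Step~1 the functional $\omega$ is zero, which is absurd.

\emph{Step 3: splitting.} We argue as in \cite[\S4]{DWZ1}. Let the \emph{degree} of a word count both arrows and loops. Since the loops are nilpotent, degree and length define the same topology. By Step~2, a linear substitution brings $\widetilde W$ to the form
\[
\sum_\nu(p_\nu q_\nu+p_\nu\xi_\nu+\zeta_\nu q_\nu)+W_0 .
\]
Here the $p_\nu q_\nu$ are a maximal collection of disjoint $2$-cycles, $W_0$ involves none of their arrows, and $\xi_\nu,\zeta_\nu$ have degree at least $m=2$. The substitution $p_\nu\mapsto p_\nu-\zeta_\nu$, $q_\nu\mapsto q_\nu-\xi_\nu$ yields $\sum p_\nu q_\nu+W_0$ plus terms of degree at least $2m$. This has the same form, with $m$ replaced by $2m-1$.

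Iterating, we obtain a substitution $\varphi$ with $\varphi\widetilde W=\sum p_\nu q_\nu+W'$, where $W'$ is a potential on $Q'=\widetilde Q\setminus\{p_\nu,q_\nu\}$. Lemma~\ref{lem:subst} gives the isomorphism, and counting arrows gives $B(Q')$. Up to rotation,
\[
\delta(\varphi\widetilde W)=\varphi(\delta\widetilde W)+\sum_a\delta(\varphi a)\,\varphi(\partial_a\widetilde W),
\]
so $\varphi\widetilde W$ is generic. Setting $p_\nu=q_\nu=0$ shows that $W'$ is generic.
\end{proof}

\section{Mutations of representations}\label{sec:mut}

We keep the notation of Section~\ref{sub:premut}; the potential may be arbitrary. Free $H$-modules are injective. Hence, if two terms of a short exact sequence of $H$-modules are free, so is the third, and the sequence splits.

\subsection{Representations near a vertex}
An \emph{outer module} is a $\cT(\widetilde Q\setminus\{k\})$-module annihilated by $\partial_c[W]$ for all arrows $c$ of $Q$ away from $k$. Modules over $\cP(Q,W)$ and over $\cP(\widetilde Q,\widetilde W)$ both restrict to outer modules. Given an outer module $(M_i)_{i\ne k}$, put
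\[
I=\bigoplus_{a\colon j\to k}M_j,\qquad O=\bigoplus_{b\colon k\to i}M_i,
\]
and define $H$-linear maps
\[
\gamma=\sum_l\ep^l\otimes c_l\colon H\otimes O\to H\otimes I,\qquad
\bar\gamma=\sum_l\ep^l\otimes\bar c_l\colon H\otimes I\to H\otimes O .
\]

For an $H$-module $V$, linear maps $\sfa\colon I\to V$ and $\sfb\colon V\to O$ correspond bijectively to $H$-linear maps
\[
\alpha\colon H\otimes I\to V,\quad \ep^l\otimes w\mapsto\ep^l\sfa w,\qquad
\beta\colon V\to H\otimes O,\quad v\mapsto\sum_l\ep^{d-1-l}\otimes\sfb\ep^lv .
\]
Likewise $\ba\colon O\to\bar V$ and $\bb\colon\bar V\to I$ correspond to $\bar\alpha$ and $\bar\beta$. By \eqref{eq:rel} and \eqref{eq:relbar}, extending the outer module to a $\cP(Q,W)$-module $M$ with $M_k=V$, or to a $\cP(\widetilde Q,\widetilde W)$-module $\bar M$ with $\bar M_k=\bar V$, means solving respectively
\begin{equation}\label{eq:dict}
\beta\alpha=\bar\gamma,\quad\alpha\gamma=0,\quad\gamma\beta=0
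\qquad\text{or}\qquad
\bar\beta\bar\alpha=\gamma,\quad\bar\alpha\bar\gamma=0,\quad\bar\gamma\bar\beta=0 .
\end{equation}
Exchanging $I$ with $O$, and barred with unbarred symbols, exchanges the two systems. It also exchanges $\eta$ and $\bar\eta$ up to sign. We refer to this as \emph{symmetry}.

A \emph{decorated module} is a pair $\cM=(M,\mathbf v)$ with $\mathbf v\in\mathbb N^n$. With $S_i$ the simple module at $i$, its \emph{$\bg$-vector} is given by
\[
g_i(\cM)=\dim\Ext^1(S_i,M)-\dim\Hom(S_i,M)+v_i .
\]
We put $h=-\dim\Hom(S_k,M)=-\dim\soc\ker\beta$, and define $\bar h$ in the same way. The next lemma is a computation from \cite[\S7]{LM2}. By symmetry it also holds for $\bar M$.

\begin{lemma}\label{lem:ext}
If $V$ is free, then $\Ext^1(S_k,M)\cong\soc(\ker\gamma)/\beta(\soc V)$ and
\[
g_k(\cM)=\dim\ker c_0-\rk V+v_k .
\]
If in addition $\Hom(S_k,M)$ or $\Ext^1(S_k,M)$ vanishes, then $\im\beta$ is free.
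\end{lemma}

\begin{proof}
An extension of $S_k$ by $M$ has the same outer module as $M$. Since $V$ is injective, its space at $k$ is $V\oplus\C\xi$ with $\ep\xi=0$. By \eqref{eq:dict} the extension is given by an arbitrary element $\beta\xi\in\soc\ker\gamma$, and $\xi$ is unique up to $\soc V$. This proves the first claim. The second follows because $\soc\ker\gamma=\ep^{d-1}\otimes\ker c_0$.

If $\Hom(S_k,M)=0$, then $\beta$ is injective. If $\Ext^1(S_k,M)=0$, then $\soc\im\beta\subseteq\beta(\soc V)=\ep^{d-1}\im\beta$. In both cases $\im\beta$ is free.
\end{proof}

\subsection{The construction of mutation}

\begin{definition}
Let $\cM=(M,\mathbf v)$ and $\bar\cM=(\bar M,\bar{\mathbf v})$ be locally free decorated modules over $\cP(Q,W)$ and $\cP(\widetilde Q,\widetilde W)$. Suppose that they have the same outer module and that $v_i=\bar v_i$ for $i\ne k$. They form a \emph{mutation pair} if
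\begin{itemize}
\item[(M1)] $\ker\alpha=\im\bar\beta$ and $\ker\bar\alpha=\im\beta$, and these two modules are free;
\item[(M2)] $v_k=-\bar h-\dim\soc(\ker\bar\beta\cap\im\bar\alpha)$ and $\bar v_k=-h-\dim\soc(\ker\beta\cap\im\alpha)$.
\end{itemize}
\end{definition}

In a mutation pair, the kernels, images and cokernels of $\alpha,\beta,\bar\alpha,\bar\beta$ are all free. A direct sum of mutation pairs is a mutation pair. By (M1) and \eqref{eq:dict}, the map $\bar\alpha$ induces
\begin{equation}\label{eq:kappa}
\ker\gamma/\im\beta\cong\ker\bar\beta\cap\im\bar\alpha .
\end{equation}

\begin{proposition}\label{prop:exist}
A locally free $\cM$ with $\im\alpha$ and $\im\beta$ free belongs to a mutation pair. So does a locally free $\bar\cM$ with $\im\bar\alpha$ and $\im\bar\beta$ free.
\end{proposition}

\begin{proof}
By symmetry we treat $\cM$. Let $K$ be the direct sum of $H^{v_k}$ and an injective hull of $\ker\gamma/\im\beta$. Extend the natural map $\ker\gamma\to K$ to $\rho\colon H\otimes O\to K$. Put
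\[
\bar V=K\oplus\ker\alpha,\qquad\bar\alpha(w)=(\rho w,\gamma w),\qquad\bar\beta(w_1,w_2)=w_2 .
\]
Then $\bar V$ is free, $\bar\beta\bar\alpha=\gamma$, and (M1) holds. As $\bar\gamma=\beta\alpha$, condition (M1) gives $\bar\alpha\bar\gamma=0$ and $\bar\gamma\bar\beta=0$. So we have a module $\bar M$.

Since $\ker\bar\beta=K$, the first half of (M2) follows from \eqref{eq:kappa}. The second half defines a non-negative integer $\bar v_k$.
\end{proof}

When $\im\gamma$ is free, $\ker\gamma/\im\beta$ is its own injective hull, and $\bar V$ is the module used in \cite[\S4]{LM2}.

\section{Recurrence of $\bg$-vectors and $F$-polynomials}\label{sec:rec}

\subsection{Recurrence of $\bg$-vectors}

\begin{lemma}\label{lem:g}
The $\bg$-vectors of a mutation pair satisfy \eqref{eq:grec}.
\end{lemma}

\begin{proof}
The free module $\im\beta$ is a summand of $\ker\gamma$ with socle $\beta(\soc V)$. So Lemma~\ref{lem:ext} gives $\dim\Ext^1(S_k,M)=\dim\soc(\ker\gamma/\im\beta)$. By \eqref{eq:kappa} and (M2) this number is $-\bar h-v_k$. Hence $g_k=h-\bar h$, and symmetrically $\bar g_k=\bar h-h$.

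Let $j\ne k$. Let $D$ be the vector space of module structures on $M\oplus\C\xi$, with $\xi$ at the vertex $j$, which contain $M$ as a submodule. Define $\bar D$ likewise for $\bar M$. The exact sequence
\[
0\to\Hom(S_j,M)\to M_j\to D\to\Ext^1(S_j,M)\to0
\]
shows that $g_j-\bar g_j=\dim D-\dim\bar D$.

Suppose that $Q$ has $m\ge0$ arrows $j\to k$ and none $k\to j$. Adjoining $\xi$ to the outer module leaves $O$ and $\gamma$ unchanged. It adds $m$ basis vectors to $I$, whose images under $\bar\gamma$ we call $w_1,\dots,w_m$. Now apply \eqref{eq:dict}. To complete the enlarged outer module to an element of $D$ is to choose a preimage under $\beta$ of each $w_i$. It can be completed to an element of $\bar D$ if and only if all $w_i$ lie in $\ker\bar\alpha=\im\beta$, and then uniquely.

We obtain a linear surjection $D\to\bar D$ with kernel $(\ker\beta)^m$. Thus $\bar g_j=g_j+mdh$. The case of arrows $k\to j$ is symmetric.
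\end{proof}

\subsection{Flagged $F$-polynomials}
We write $\int f\,d\chi$ for the integral of a constructible function against the Euler characteristic. Such an integral may be computed fibrewise along any morphism of complex varieties. For a module $N$, put
\[
w_i(N)=\int\prod_jy_{i,j}^{\dim N_i^j/N_i^{j-1}}\,d\chi,
\]
where the integral is over the chains \eqref{eq:flag} in $N_i$. Then $\widetilde F(M)=\int_{N\subseteq M}\prod_iw_i(N)\,d\chi$.

\begin{lemma}\label{lem:weight}
\begin{enumerate}
\item The polynomial $w_i(N)$ is unchanged by admissible isomorphisms.
\item It is symmetric in $y_{i,1},\dots,y_{i,d_i}$.
\item Suppose that $\eta_iN_i=0$, and let $\lambda_1,\lambda_2,\dots$ be the sizes of the Jordan blocks of $\ep_i$ on $N_i$. At $y_{i,j}=u_{i,j}y_i$ we have $w_i(N)=\prod_mz_{i,\lambda_m}y_i^{\lambda_m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to show that traces preserve every chain satisfying $\ep_iN_i^j\subseteq N_i^{j-1}$. Let $p+q=d_i-1$. If $q\ge j$, then $\ep_i^qN_i^j=0$. Otherwise $p\ge d_i-j$, and $\ep_i^pN_i\subseteq N_i^j$. In both cases $\ep_i^pr\ep_i^q$ preserves $N_i^j$.

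(2) Fix all members of a chain except $N_i^j$, where $0<j<d_i$. On $N_i^{j+1}/N_i^{j-1}$ the operator $\ep_i$ has square zero and commutes with $\eta_i$. The choices of $N_i^j$ correspond to the $\eta_i$-stable subspaces of $\ker\ep_i/\im\ep_i$. An operator is similar to its transpose, so its varieties of stable subspaces of complementary dimensions are isomorphic. This gives symmetry in $y_{i,j}$ and $y_{i,j+1}$.

(3) Let a torus scale the Jordan blocks. We may restrict the integral to the fixed chains, which are direct sums of chains in the blocks. In a single block each step has dimension $0$ or $1$, and these dimensions determine the chain. So a block of size $s$ contributes the $s$th elementary symmetric polynomial.
\end{proof}

\subsection{Recurrence of $F$-polynomials}

\begin{proposition}\label{prop:F}
For a mutation pair, the polynomials $G=\widetilde F(M)$ and $\bar G=\widetilde F(\bar M)$ satisfy \eqref{eq:Frec}, where the $y_{i,j}$ are independent variables and $y'$ is given by \eqref{eq:ymut}.
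\end{proposition}

\begin{proof}
We replace the flag in $V$ by a flag in $\bar V$, one subspace at a time. Each replacement compares two families of Grassmannians over a common base, as in \cite[\S5]{DWZ2}.

\emph{Step 1: intermediate varieties.} Let $X$ be the variety of submodules of the outer module equipped with chains \eqref{eq:flag} at all $i\ne k$. For such $i$ the operator $\eta_i$ is the same on $M$ and $\bar M$. Hence the flagged submodules of both modules map to $X$. Fix a point of $X$. It gives subspaces $I'\subseteq I$ and $O'\subseteq O$ with
\begin{equation}\label{eq:stable}
c_lO'\subseteq I',\qquad \bar c_lI'\subseteq O'.
\end{equation}
Recall from \eqref{eq:dict} that $c_l=\bb\ep^{d-1-l}\ba$ and $\bar c_l=\sfb\ep^{d-1-l}\sfa$. For $0\le m\le d$ define
\[
\phi_m=\sum_{p+q=m-1}\ep^p\sfa\bb\ep^q\colon\bar V\to V,\qquad
\psi_m=\sum_{p+q=m-1}\ep^p\ba\sfb\ep^q\colon V\to\bar V .
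\]
Then $\phi_d=\alpha\bar\beta=0$, $\psi_d=\bar\alpha\beta=0$, and
\begin{equation}\label{eq:phi}
\phi_{m+1}=\ep\phi_m+\sfa\bb\ep^m=\phi_m\ep+\ep^m\sfa\bb .
\end{equation}

For $r,s\ge0$ with $r+s\in\{d-1,d\}$, let $Y_{r,s}$ be the variety of pairs of chains
\[
0=N^0\subseteq\dots\subseteq N^r\subseteq V,\qquad0=\bar N^0\subseteq\dots\subseteq\bar N^s\subseteq\bar V
\]
that satisfy
\begin{align}
&\ep N^j\subseteq N^{j-1},&&\eta N^j\subseteq N^j,&&\sfb N^r\subseteq O',&&\ep^{d-r}\sfa I'+\phi_{d-r}\bar N^s\subseteq N^r,\label{eq:Y1}\\
&\ep\bar N^j\subseteq\bar N^{j-1},&&\bar\eta\bar N^j\subseteq\bar N^j,&&\bb\bar N^s\subseteq I',&&\ep^{d-s}\ba O'+\psi_{d-s}N^r\subseteq\bar N^s.\label{eq:Y2}
\end{align}
The flagged submodules of $M$ over our point of $X$ form $Y_{d,0}$. Those of $\bar M$ form $Y_{0,d}$.

From now on $r+s=d-1$. Forgetting $N^{r+1}$ defines a map $Y_{r+1,s}\to Y_{r,s}$. To see this, apply $\ep$ to the last inclusion in \eqref{eq:Y1}, and note that $\ep\phi_s=\phi_{s+1}$ on $\bar N^s$ by \eqref{eq:phi}. Symmetrically there is a map $Y_{r,s+1}\to Y_{r,s}$. Fix a point of $Y_{r,s}$ and put
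\begin{align*}
L&=N^r+\ep^s\sfa I'+\phi_s\bar N^s,&
U&=\{v\in V\mid\ep v\in N^r,\ \sfb v\in O',\ \psi_{r+1}v\in\bar N^s\},\\
\bar L&=\bar N^s+\ep^r\ba O'+\psi_rN^r,&
\bar U&=\{v\in\bar V\mid\ep v\in\bar N^s,\ \bb v\in I',\ \phi_{s+1}v\in N^r\}.
\end{align*}
The fibre of the first map consists of the $\eta$-stable subspaces between $L$ and $U$. The fibre of the second consists of the $\bar\eta$-stable subspaces between $\bar L$ and $\bar U$.

\emph{Step 2: $L\subseteq U$.} We have $\ep L\subseteq N^r$ by \eqref{eq:Y1}. We have $\sfb L\subseteq O'$ by \eqref{eq:stable} and the third inclusions in \eqref{eq:Y1} and \eqref{eq:Y2}. It remains to show that $\psi_{r+1}$ maps each summand of $L$ into $\bar N^s$. For $N^r$ this is part of \eqref{eq:Y2}, which also gives
\begin{equation}\label{eq:tail}
\ep^p\ba O'\subseteq\bar N^s\qquad(p>r).
\end{equation}
Since $\bar\alpha\bar\gamma=0$, we have
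\[
\psi_{r+1}\ep^s\sfa=\sum_{p\le r}\ep^p\ba\bar c_p=-\sum_{p>r}\ep^p\ba\bar c_p ,
\]
and this maps $I'$ into $\bar N^s$ by \eqref{eq:tail}. Finally, for $v\in\bar N^s$,
\[
\psi_{r+1}\phi_sv=\sum_{p\le r,\ q<s}\ep^p\ba\,\bar c_{p+q+1}\bb\ep^qv .
\]
Compare this with $-\bar\eta v$ in \eqref{eq:eta}. The terms there with $q\ge s$ vanish, and those with $p>r$ lie in $\bar N^s$ by \eqref{eq:tail}. So $\psi_{r+1}\phi_sv\equiv-\bar\eta v\equiv0$ modulo $\bar N^s$. This is where stability under $\bar\eta$ is needed.

\emph{Step 3: $\eta U\subseteq L$.} Let $v\in U$. Then $\ep^{r+1}v=0$, and $\sfb\ep^qv\in O'$ for all $q$. In the expression \eqref{eq:eta} for $\eta v$, the terms with $q>r$ vanish. Those with $p\ge s$ lie in $\ep^p\sfa I'\subseteq L$. The others add up to
\[
\sum_{p<s,\ q\le r}\ep^p\sfa\,c_{p+q+1}\sfb\ep^qv=\phi_s\psi_{r+1}v\in\phi_s\bar N^s\subseteq L .
\]

By Steps 2 and 3, the first fibre is the union of all Grassmannians of $U/L$. By symmetry, the second is the union of all Grassmannians of $\bar U/\bar L$.

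\emph{Step 4: dimensions.} We claim that the sequence
\[
0\to\soc\ker\bar\beta\to\bar U\xrightarrow{\ f\ }I'\oplus\bar N^s\xrightarrow{\ f'\ }L/N^r\to0
\]
is exact, where $f(v)=(\bb v,\ep v)$ and $f'(w,v')=\ep^s\sfa w+\phi_sv'$. The map $f'$ is onto by definition. By \eqref{eq:phi}, we have $f'f=0$ and $\ker f=\ker\ep\cap\ker\bb=\soc\ker\bar\beta$.

Let $f'(w,v')=0$, and put
\[
\theta=\ep^{d-1}\otimes w+\sum_{q<s}\ep^{d-2-q}\otimes\bb\ep^qv'\in H\otimes I .
\]
Then $\ep\theta=\bar\beta v'$, and $\alpha\theta=\ep^r(\ep^s\sfa w+\phi_sv')\in\ep^rN^r=0$. By (M1), $\theta=\bar\beta v$ for some $v\in\bar V$. As $\bar V$ is free and $\ep^{d-1}v'=0$, we have $v'\in\ep\bar V$. Therefore
\[
v'-\ep v\in\ker\bar\beta\cap\ep\bar V=\ep\ker\bar\beta,
\]
because $\ker\bar\beta$ is a direct summand. After changing $v$ by an element of $\ker\bar\beta$, we have $\ep v=v'$. The coefficient of $\ep^{d-1}$ in $\theta$ gives $\bb v=w$. By \eqref{eq:phi}, $v$ lies in $\bar U$. This proves the claim.

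Let $l,m,\bar l,\bar m$ be the dimensions of $L/N^r$, $U/N^r$, $\bar L/\bar N^s$, $\bar U/\bar N^s$. The sequence and its symmetric counterpart give
\begin{equation}\label{eq:dims}
l+\bar m=\dim I'-\bar h,\qquad\bar l+m=\dim O'-h .
\end{equation}

\emph{Step 5: integration.} Abbreviate $y_{k,j}$ to $y_j$, and for $0\le r\le d$ put
\[
\Phi_r=\int_{Y_{r,d-r}}\ \prod_{j=1}^ry_j^{\dim N^j/N^{j-1}}\prod_{j=1}^{d-r}y_{d+1-j}^{-\dim\bar N^j/\bar N^{j-1}}\,d\chi .
\]
Compute $\Phi_{r+1}$ and $\Phi_r$ fibrewise over $Y_{r,s}$. With $y=y_{r+1}$, the two fibres contribute $y^l(1+y)^{m-l}$ and $y^{-\bar m}(1+y)^{\bar m-\bar l}$. By \eqref{eq:dims} their ratio does not depend on the point of $Y_{r,s}$, and
\[
\Phi_{r+1}=y^{\dim I'-\bar h}(1+y)^{\dim O'-\dim I'+\bar h-h}\,\Phi_r .
\]
Combining these identities for $r=0,\dots,d-1$ gives
\[
\Phi_d\prod_j(1+y_j)^h=\Phi_0\prod_j(1+y_j^{-1})^{\bar h}\prod_jy_j^{\dim I'}(1+y_j)^{\dim O'-\dim I'} .
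\]
By \eqref{eq:ymut}, the last product converts the monomial $\prod_{i\ne k}\prod_jy_{i,j}^{e_{i,j}}$ of our point of $X$ into the same monomial in $y'$. Multiply by that monomial and integrate over $X$ to obtain \eqref{eq:Frec}.
\end{proof}

\section{$\tau$-rigid modules and the $E$-invariant}\label{sec:E}

\subsection{$\tau$-tilting theory}
Let $\Lambda$ be a finite-dimensional basic $\C$-algebra with $n$ simple modules. We identify a decorated module $(M,\mathbf v)$ with the pair $(M,\bigoplus(\Lambda e_i)^{v_i})$. It is \emph{$\tau$-rigid} if $\Hom(M,\tau M)=0$ and $\sum v_i\dim M_i=0$. It is \emph{$\tau^{-1}$-rigid} if the same holds with $\Hom(\tau^{-1}M,M)$. A $\tau$-rigid pair with $n$ non-isomorphic indecomposable summands is \emph{support $\tau$-tilting}. We use the following results and their duals.
\begin{itemize}
\item[(T1)] If $0\to M\to J^0\to J^1$ is a minimal injective copresentation, then
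\[
\dim\Hom(\tau^{-1}M,M)=\dim\End M-\dim\Hom(M,J^0)+\dim\Hom(M,J^1)
\]
\cite[Theorem 1.4]{AR}. If this number is zero, then $J^0$ and $J^1$ have no common nonzero summand \cite[Proposition 2.5]{AIR}.
\item[(T2)] A $\tau^{-1}$-rigid pair is determined by its $\bg$-vector \cite[Theorem 5.5]{AIR}.
\item[(T3)] A basic $\tau$-rigid pair with $n-1$ indecomposable summands is a summand of exactly two basic support $\tau$-tilting pairs \cite[Theorem 2.18]{AIR}.
\end{itemize}
The pairs obtained from $(0,\Lambda)$ by repeated exchanges (T3), and their summands, are called \emph{reachable}.

Let $\Lambda_m$ be the quotient of $\cP(Q,W)$ by all terms of length at least $m$. For $m>\dim M$, every extension between $M$ and a simple module is a $\Lambda_m$-module. So the $\bg$-vector may be computed over $\Lambda_m$. We take $\tau$ over any such quotient.

\subsection{The $E$-invariant}
Following \cite{DWZ2,LM2}, put
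\[
E(\cM)=\dim\End M+\sum_ig_i(\cM)\dim M_i .
\]

\begin{lemma}\label{lem:E}
Let $Q$ have no $2$-cycles and let $\cM$ be locally free. Then $E(\cM)=0$ if and only if $\cM$ is $\tau$-rigid, if and only if it is $\tau^{-1}$-rigid. In that case, for every vertex $k$:
\begin{enumerate}
\item $\Hom(S_k,M)=0$ or $\Ext^1(S_k,M)=0$;
\item $\Hom(M,S_k)=0$ or $\Ext^1(M,S_k)=0$;
\item $h=\min(g_k,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The injective hull of $S_i$ occurs in $J^0$ and $J^1$ with multiplicities $\dim\Hom(S_i,M)$ and $\dim\Ext^1(S_i,M)$. So (T1) gives
\[
E(\cM)=\dim\Hom(\tau^{-1}M,M)+\sum_iv_i\dim M_i .
\]
The dual $\cM^*=(M^*,\mathbf v)$ is a locally free module for the opposite quiver and potential, with $c_0$ transposed. By Lemma~\ref{lem:ext},
\[
g_k(\cM)-g_k(\cM^*)=\dim O-\dim I=\sum_jb_{jk}\dim M_j .
\]
As $B$ is skew-symmetric, $E(\cM^*)=E(\cM)$. This proves the equivalences.

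Statements (1) and (2) follow from (T1) applied to $M$ and $M^*$. If $h=0$, then $g_k\ge0$. If $h<0$, then $\Ext^1(S_k,M)=0$ and $v_k=0$, so $g_k=h$. This proves (3).
\end{proof}

The next result is the counterpart of \cite[Theorem 7.1]{DWZ2}.

\begin{proposition}\label{prop:E}
The members of a mutation pair have the same $E$-invariant and the same number of indecomposable summands, where a decoration $\mathbf v$ counts as $\sum v_i$ summands.
\end{proposition}

\begin{proof}
Let $A$ be the algebra of endomorphisms $f$ of the outer module which preserve $\ker\alpha\subseteq H\otimes I$ and $\im\beta\subseteq H\otimes O$. We claim that the restriction map $\End M\to A$ is onto. Write $V=\im\alpha\oplus V'$ with $V'$ free. Define $f_k$ on $\im\alpha$ by $f_k\alpha=\alpha f$, and on $V'$ by lifting $f\beta$ through $\beta$. Since $f$ commutes with $\bar\gamma=\beta\alpha$, we get $\beta f_k=f\beta$ on all of $V$, as required.

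The kernel of the restriction map is $\Hom_H(\coker\alpha,\ker\beta)$, of dimension $-h\dim\coker\alpha$. By (M1), the same algebra $A$ arises from $\bar M$. With $\sigma=\dim V+\dim\bar V$, condition (M1) also gives
\[
\dim\coker\alpha=\sigma+d\bar h-d\dim I,\qquad\dim\coker\bar\alpha=\sigma+dh-d\dim O .
\]
Hence
\[
\dim\End\bar M-\dim\End M=(h-\bar h)\sigma-dh\dim I+d\bar h\dim O .
\]
By Lemma~\ref{lem:g}, the right-hand side equals $\sum_ig_i\dim M_i-\sum_i\bar g_i\dim\bar M_i$. So the $E$-invariants agree.

The indecomposable summands of $M$ that are nonzero away from $k$ correspond to the terms in a decomposition of $1\in A$ into primitive orthogonal idempotents. The same holds for $\bar M$. All other summands are copies of the module $E_k=H$ concentrated at $k$. By symmetry it remains to show that $E_k$ occurs exactly $\bar v_k$ times in $M$.

The expression for $\bar v_k$ in (M2) is additive in $M$ and equals $1$ on $E_k$. Suppose that it is positive on some summand of $M$. That summand contains $v\in\ker\beta$ with $\ep^{d-1}v\notin\im\alpha$. Then the submodule $Hv\cong E_k$ embeds in the quotient $\coker\alpha$. It splits off because $H$ is self-injective.
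\end{proof}

\section{Applications to generalized cluster algebras}\label{sec:app}

Let $Q$ be the quiver without $2$-cycles of the initial matrix $B$. Let $W$ be generic, and put $\cP=\cP(Q,W)$. Apply Proposition~\ref{prop:QP} along the edges of $\mathbb T_n$, moving away from $t_0$. This attaches to each $t$ the quiver $Q_t$ of the exchange matrix at $t$, together with a generic potential $W_t$.

\begin{theorem}\label{thm:main}
Fix $t\in\mathbb T_n$. The decorated modules $(0,\mathbf e_\ell)$ over $\cP(Q_t,W_t)$ can be mutated along the path from $t$ to $t_0$. The resulting decorated $\cP$-modules $\cM_{\ell;t}$ are locally free and indecomposable, and their isomorphism classes do not depend on any choices. Their sum $\cM_t$ is support $\tau$-tilting, and
\[
x_{\ell;t}=\CC(\cM_{\ell;t}).
\]
\end{theorem}

\begin{proof}
At each vertex of the path we construct indecomposable locally free decorated modules $\cM_1,\dots,\cM_n$ such that
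\[
E(\cM_1\oplus\dots\oplus\cM_n)=0\qquad\text{and}\qquad\CC(\cM_\ell)=x_{\ell;t},
\]
where $\CC$ is taken in the seed at that vertex. At $t$ the modules $(0,\mathbf e_\ell)$ have these properties.

Suppose that we have such modules at $t'$. Let $t''$ be the next vertex towards $t_0$, joined to $t'$ by an edge labelled $k$. By Lemma~\ref{lem:E} the sum is $\tau$-rigid. Hence so is each summand, and each summand satisfies (1)--(3) of that lemma. Transport the summands to modules $\bar\cM_\ell$ over the premutation of $(Q_{t''},W_{t''})$, using the admissible isomorphism. This preserves (1)--(3) and the invariants $\bg$ and $E$. It preserves $\widetilde F$ by Lemma~\ref{lem:weight}(1).

By (1) and Lemma~\ref{lem:ext}, the module $\im\bar\beta$ is free. By (2) and the same lemma for the dual module, $\im\bar\alpha$ is free. So Proposition~\ref{prop:exist} gives mutation pairs $(\cM_\ell,\bar\cM_\ell)$. By Proposition~\ref{prop:E}, each $\cM_\ell$ is indecomposable and their sum has $E$-invariant zero. Lemma~\ref{lem:g}, Proposition~\ref{prop:F} and Lemma~\ref{lem:criterion} give $\CC(\cM_\ell)=x_{\ell;t}$. This completes the induction.

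The $\cM_{\ell;t}$ are pairwise non-isomorphic, as their functions are distinct. So $\cM_t$ is support $\tau$-tilting. By Lemma~\ref{lem:E}(3), the recurrence \eqref{eq:grec} reads
\begin{equation}\label{eq:trop}
\bar g_k=-g_k,\qquad\bar g_j=g_j+d_k[b_{jk}]_+[g_k]_+-d_k[-b_{jk}]_+[-g_k]_+\quad(j\ne k).
\end{equation}
This is a bijection of $\mathbb Z^n$, so it determines $\bg(\cM_{\ell;t})$. By (T2) it determines $\cM_{\ell;t}$.
\end{proof}

\begin{corollary}\label{cor:bij}
Write $\cM_{\ell;t}=(M,\mathbf v)$.
\begin{enumerate}
\item With principal coefficients,
\[
x^\bullet_{\ell;t}=x^{\bg(\cM_{\ell;t})}F(M)(x_{n+1}\hat y_1,\dots,x_{2n}\hat y_n).
\]
Thus $\bg(\cM_{\ell;t})$ and $F(M)$ are the $\bg$-vector and $F$-polynomial of this cluster variable.
\item Suppose that $\cP$ is finite-dimensional. Then $x^\bullet_{\ell;t}\mapsto\cM_{\ell;t}$ is a bijection from cluster variables to reachable indecomposable $\tau$-rigid pairs. It induces a bijection from clusters to reachable basic support $\tau$-tilting pairs.
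\item Suppose that $Q$ is acyclic. For a tuple of partitions $\lambda=(\lambda^1,\dots,\lambda^n)$, let $\Gr_\lambda(M)$ be the variety of submodules on which each $\ep_i$ has Jordan type $\lambda^i$. Then
\[
F(M)=\sum_\lambda\chi(\Gr_\lambda(M))\prod_{i,m}z_{i,\lambda^i_m}\,y_i^{\lambda^i_m}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Add the sinks $n+i$ and the arrows $i\to n+i$ to $Q$. No new cycles appear, so $W$ remains generic and Theorem~\ref{thm:main} applies. As we never mutate at a frozen vertex, the module and its decoration vanish there. So do the frozen entries of its $\bg$-vector, because these vertices are sinks. The other entries obey \eqref{eq:trop}. By (T2) the module is $\cM_{\ell;t}$.

(2) Setting the frozen variables to zero in (1) gives $x^{\bg(\cM_{\ell;t})}$. So the map is well defined by (T2), and it is injective by (1). If $t$ and $t'$ are adjacent, their clusters share exactly $n-1$ variables. Hence $\cM_t$ and $\cM_{t'}$ are the two completions in (T3). It follows that the $\cM_t$ are exactly the reachable basic support $\tau$-tilting pairs.

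(3) Here $W=0$, so Lemma~\ref{lem:weight}(3) applies.
\end{proof}

\begin{remark}\label{rem:skew}
The definitions of Section~\ref{sec:prelim} also make sense for skew-symmetrizable matrices. Let $B$ be skew-symmetric and let $m_1,\dots,m_n$ be positive integers. The matrix $(b_{ij}m_j)$ with polynomials $Z_j(y)$ has the same exchange relations as $B$ with polynomials $Z_j(y^{m_j})$, and this correspondence commutes with mutation. So Theorem~\ref{thm:main} covers these matrices by specialization. They include every matrix that has a skew-symmetrizer with pairwise coprime entries.
\end{remark}

\section{Example: a generalized cluster algebra of rank three}\label{sec:example}

Let $Q$ be $1\xrightarrow{a}2\xrightarrow{b}3$, with degrees $(1,2,1)$ and $W=0$. Write $Z_2(y)=1+zy+y^2$. Let $M$ have the space $H=\C[\ep]/(\ep^2)$ at all three vertices, with $a$ and $b$ acting as the identity. Then $\bg(M)=(0,1,-2)$ and $E(M)=0$. A submodule has $N_2\in\{0,\ep H,H\}$, so
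\[
F(M)=(1+y_3)^2+zy_2y_3(1+y_1)(1+y_3)+y_2^2y_3^2(1+y_1)^2 .
\]
With $x_1'=(1+x_2)/x_1$ and $x_3'=(1+x_2)/x_3$, we find
\[
\CC(M)=\frac{(x_1')^2+zx_1'x_3'+(x_3')^2}{x_2}.
\]
This is the cluster variable produced by mutating at $1$, $3$ and $2$.

Now mutate the initial seed at $k=2$. The quiver $\widetilde Q$ has no $2$-cycles, and
\[
\widetilde W=-[ba]\,a^*\ep b^*-[b\ep a]\,a^*b^* .
\]
The $\tau$-rigid module $\bar M$ has $\bar M_1=\bar M_3=H$ and $\bar M_2=Hp\oplus Hq$. The arrows $[ba]$ and $[b\ep a]$ act as $1$ and $\ep$, and
\[
b^*(1)=p,\quad b^*(\ep)=-\ep p,\qquad a^*(Hp)=0,\quad a^*(q)=1,\quad a^*(\ep q)=-\ep .
\]
The operator $\bar\eta=-b^*[ba]a^*$ kills $p$ and sends $q$ to $-p$. Writing $y_i$ for the new variables, the recurrence \eqref{eq:Frec} with $h=0$ and $\bar h=-1$ gives
\[
F(\bar M)=Z_2(y_2)\,Z_2(y_1y_2y_3)+y_2y_3(z+2y_2+y_2y_3)+y_1y_2^2y_3^2(2+zy_2).
\]
In particular, the coefficient of $y_1y_2^2y_3$ is $z^2$.

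We check this coefficient directly. The submodules of dimension vector $(1,2,1)$ are
\[
N_1=N_3=\ep H,\qquad N_2=\langle\ep p,\ \lambda p+\mu\ep q\rangle,\qquad[\lambda:\mu]\in\mathbb P^1 .
\]
For $\lambda\ne0$ the module $N_2$ is free and has one flag, of weight $u_{2,1}u_{2,2}=1$. These points form an affine line and contribute $1$. For $\lambda=0$ the loop acts by zero on $N_2$, while $\bar\eta$ acts as a single Jordan block. There are then three flags, of total weight
\[
u_{2,1}^2+u_{2,1}u_{2,2}+u_{2,2}^2=z^2-1 .
\]
The sum is $z^2$, as predicted.

Without the condition on $\bar\eta$, the last point would have weight $z^2$, and the sum would be $z^2+1$. Thus counting all submodules gives $2$ instead of $1$ at $z=1$, and counting locally free submodules gives $1$ instead of $0$ at $z=0$.

\end{document}
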